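# The Price of Competitive Information Disclosure Is $1+\sqrt2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agents with independent qualities commit to signals about themselves, and a principal selects the $k$ agents with the highest posterior means. Banerjee, Munagala, Shen and Wang showed that the price of anarchy of this game lies between $2$ and $22.19$. They also asked whether an equilibrium exists when priors are continuous and utilities are heterogeneous. We settle both problems: the price of anarchy is exactly $1+\sqrt2$, and continuous priors always admit an equilibrium. We then allow an arbitrary matroid constraint. Existence persists, and the price of anarchy is exactly $1+\sqrt2$ for constant utilities and at most $(3+\sqrt5)/2$ in general. For polymatroids it is unbounded.

## 1. Introduction

### The game

There are $N$ agents with independent values $v_i\in[0,1]$ drawn from known priors. Any bounded nonnegative range is equivalent by scaling. Each agent commits to a randomized signal of her own value. The principal sees the signals and computes the posterior means $m_i=\mathbb E[v_i\mid\text{signal of }i]$.

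The principal then selects a basis $B$ of a loopless matroid on $[N]$ with maximum $m$-weight, breaking ties at random. Precisely, he draws independent uniform $\omega_i\in[0,1]$ and runs the greedy algorithm in decreasing lexicographic order of the *keys* $(m_i,\omega_i)$.

Agent $i$ receives $u_i(v_i)$ if selected and $0$ otherwise. Each $u_i\ge0$ is continuous, nondecreasing, and positive on $(0,1]$.

Let $f(w)$ be the maximum $w$-weight of a basis, and put
$$W=\mathbb E f(m),\qquad \mathrm{OPT}=\mathbb E f(v).$$
The *price of anarchy* is the supremum of $\mathrm{OPT}/W$ over instances and their Nash equilibria. When the matroid is uniform of rank $k$, this is exactly the model of Banerjee, Munagala, Shen and Wang [3].

### Previous results

The best bounds I know of are those of [3], which covers uniform matroids. It proves an upper bound of $22.19$, an upper bound of $4$ for identical priors with constant utilities, and a lower bound of $2$.

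Equilibrium existence for constant utilities is due to Au and Kawai [1] for symmetric agents and to Du, Tang, Wang and Zhang [6] for asymmetric agents. See also [5] for a related search model. Equilibria can fail to exist when priors have atoms [6]. Existence for continuous priors and heterogeneous utilities is stated as an open question in [3, §1.1].

### New results

Throughout, $\rho=1+\sqrt2$.

**Theorem 1.** When the principal selects $k$ agents, every Nash equilibrium satisfies $\mathrm{OPT}\le\rho W$, for all $k$, all priors and all utilities. The constant $\rho$ is best possible, already for $k=1$ and constant utilities.

**Theorem 2.** If the priors are atomless, a pure Nash equilibrium exists for every matroid and all utilities.

**Theorem 3.** For every matroid, every Nash equilibrium satisfies

1. $\mathrm{OPT}\le\rho W$ if the utilities are constant, and this is best possible;
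2. $\mathrm{OPT}\le\frac{3+\sqrt5}{2}\,W$ for arbitrary utilities.

Section 7 shows that no constant bound holds for polymatroids.

### Method

For general matroids we use an idea of Bai, Munagala, Shen and Zhu [2], who design fair signaling policies for a single central sender. They observe that a welfare-maximizing receiver contracts all agents above a given level. What remains for the others, averaged over the signals, is again a polymatroid [2, Lemma 3.2 and §4.1]. They combine this with the *maximal mappings* of [4], which pool as much probability as possible at a target posterior mean.

Our upper bounds rest on prices above which an agent wins with a given probability. For uniform matroids these are quantiles of a random winner's posterior mean, and for general matroids the level polymatroids supply them. Maximal pooling, applied inside each equilibrium signal, serves as a deviation. It bounds how much value a signal can hide above such a price. Charging prices to welfare is in the spirit of balanced prices [9] and revenue covering [8].

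## 2. Two lemmas

Payoffs depend on a strategy only through the law of $(v_i,m_i)$. We therefore identify strategies with the laws whose first marginal is the prior and which satisfy $\mathbb E[v_i\mid m_i]=m_i$.

Let $r$ be the rank function and let $P_t=\{j:m_j>t\}$. Define
$$\tau_i=\min\{t\ge0: i\notin\operatorname{span}(P_t\setminus\{i\})\},\qquad \theta_i=\max(m_i,\tau_i).$$
The threshold $\tau_i$ is independent of $(v_i,m_i)$. Agent $i$ lies in some maximum-weight basis if and only if $m_i\ge\tau_i$. She lies in all of them if $m_i>\tau_i$.

Let $x_i(t)$ be the probability that $i$ is selected when her posterior mean is $t$. This function is nondecreasing, and her payoff is $\mathbb E[u_i(v_i)x_i(m_i)]$. Put $\xi_i=\Pr(i\in B\mid m_i,\omega_i)$. Then
$$\mathbb E[\xi_i\mid m_i]=x_i(m_i),\qquad x_i(t)\le\xi_i\le x_i(t')\quad\text{for }t<m_i<t'.\tag{1}$$
Call $a\ge0$ a **$\lambda$-price** for $i$ if $x_i(t)\ge\lambda$ for all $t>a$.

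Following [2], define the *level polymatroid*
$$g_t(S)=\mathbb E\,[\,r(S\cup P_t)-r(P_t)\,].$$

**Lemma 4.** The function $g_t$ is monotone and submodular. Moreover:

1. $g_t([N])=\mathbb E\,|\{i\in B:m_i\le t\}|$.
2. $g_t(\{i\})=\Pr(\theta_i\le t)\le x_i(t')$ for all $t'>t$.
3. For every vector $c\ge0$, with $\vee$ denoting the coordinatewise maximum,
$$\Gamma(c):=\mathbb E f(c\vee m)-W=\int_0^\infty g_t(\{i:c_i>t\})\,dt.$$

*Proof.* The function $g_t$ is an average of rank functions of contractions. Part 1 holds because $B\cap P_t$ is a basis of $P_t$. Part 2 holds because $i\notin\operatorname{span}P_t$ exactly when $m_i\le t$ and $\tau_i\le t$. Part 3 follows from the greedy formula $f(w)=\int_0^\infty r(\{i:w_i>t\})\,dt$. ∎

For $q\in(0,1]$, let $h_i(q)$ be the mean of the top $q$-fraction of the conditional law of $v_i$ given $m_i$. The function $h_i$ is continuous and nonincreasing, $h_i(1)=m_i$, and $qh_i(q)$ is nondecreasing. In particular, $qh_i(q)\le m_i\le h_i(q)$.

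**Lemma 5 (pooling).** In an equilibrium, the following hold almost surely, simultaneously for all $q,\lambda\in(0,1]$ and all $\lambda$-prices $a$ for $i$.

1. If $a<m_i$, then $\xi_i\ge\lambda$.
2. If $a<V:=h_i(q)$, then $\lambda qV\le\xi_i\max(a,m_i)$.

*Proof.* Drop the index $i$. Part 1 follows from (1). Since $qV\le m$, it also gives part 2 when $a<m$.

Fix a rational $p\in(0,1)$. We claim that almost surely
$$p\,x(h(p))\le x(m).\tag{2}$$
Let $Z$ be the set of values of $m$ where (2) fails. On $Z$ we have $h(p)>m$, so $\bar u(m):=\mathbb E[u(v)\mid m]>0$.

Consider the following deviation. When $m\in Z$, the agent also reveals whether $v$ lies in the top $p$-fraction of its conditional law, randomizing at the boundary if needed. Since $u$ is nondecreasing and nonnegative, her conditional payoff on $Z$ becomes at least
$$p\,\bar u(m)\,x(h(p))>\bar u(m)\,x(m).$$
Nothing changes outside $Z$. Hence $Z$ is null, and almost surely (2) holds for all rational $p$.

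Now suppose $m\le a<V$. The conditional law is then nondegenerate, so $h(p)>m$ for all $p<1$. Letting $p\uparrow1$ in (2) gives $x(m+)\le x(m)$. By (1), $\xi=x(m)$ for almost every $\omega$.

For $t\in(a,V)$, choose $p_t\in(q,1)$ with $h(p_t)=t$. Letting rational $p\uparrow p_t$ in (2) gives $p_tx(t)\le\xi$. Also $p_tt\ge qV$ and $x(t)\ge\lambda$. Thus $\lambda qV\le\xi t$. Let $t\downarrow a$. ∎

## 3. The upper bound in Theorem 1

Fix an equilibrium for the uniform matroid of rank $k$.

**Step 1: a common price curve.** Let $\nu$ be the law of the key of a uniformly random member of $B$. For every measurable $\psi\ge0$,
$$\sum_i\mathbb E[\xi_i\,\psi(m_i,\omega_i)]=k\int\psi\,d\nu.\tag{3}$$
By Lemma 4, the first coordinate of $\nu$ has distribution function $\Psi(t)=g_t([N])/k$. Let $a(s)=\min\{t\ge0:\Psi(t)\ge s\}$ for $s\in(0,1]$. Then
$$W=k\int_0^1a(s)\,ds.$$

For a key $\kappa$, let $s(\kappa)=\nu\{\kappa':\kappa'\le\kappa\}$. The lottery numbers make $\nu$ atomless. So under $\nu$, the variable $s(\kappa)$ is uniform on $(0,1)$, and the first coordinate of $\kappa$ equals $a(s(\kappa))$ almost surely.

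Let $n_\kappa$ be the number of agents whose keys exceed $\kappa$. Then
$$s(\kappa)=\mathbb E(1-n_\kappa/k)^+\le\Pr(n_\kappa<k).$$
The last probability is at most the probability that any given agent wins with key $\kappa$. Therefore
$$\xi_i\ge s(m_i,\omega_i),\quad\text{and } a(\lambda)\text{ is a $\lambda$-price for every agent.}\tag{4}$$

**Step 2: two parameters.** The function $a$ is nondecreasing and left-continuous, hence lower semicontinuous. So
$$L=\min_{1/\rho\le s\le1}\frac{a(s)}s$$
is attained at some $s^*$. Put
$$d(s)=a(s)-Ls,\qquad c=\sup_{0<s\le s^*}d(s)\ge0.$$
If $L=0$, then $c=0$. If $L>0$, we claim that
$$\int_0^{s^*}d(s)^+\,ds\ge\frac{c^2}{2L}.\tag{5}$$
Take any $s_1\le s^*$ with $d(s_1)>0$. For $s\ge s_1$, monotonicity of $a$ gives $d(s)\ge d(s_1)-L(s-s_1)$. Since $d(s^*)=0$, this line reaches zero by $s^*$. The triangle below it has area $d(s_1)^2/(2L)$. Taking the supremum over $s_1$ proves (5).

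**Step 3: the value above $c$.** Let $e_i=\mathbb E[(v_i-c)^+\mid m_i]$. As in the classical prophet inequality,
$$\mathrm{OPT}\le kc+\sum_i\mathbb E e_i.\tag{6}$$
We claim that almost surely
$$m_i\le a(s^*)\quad\Longrightarrow\quad e_i\le\xi_iL.\tag{7}$$
Let $q=\Pr(v_i>c\mid m_i)$. We may assume $q>0$. Then $V=h_i(q)>c$ and $e_i=q(V-c)$.

- Suppose $V>a(s^*)$. Lemma 5 with $\lambda=s^*$ gives $s^*qV\le\xi_ia(s^*)=\xi_is^*L$, which proves (7).
- Suppose $V\le a(s^*)=Ls^*$, so that $L>0$. Any $0<\lambda<(V-c)/L$ satisfies $\lambda\le s^*$, and hence $a(\lambda)\le c+L\lambda<V$. Lemma 5 gives $\lambda qV\le\xi_iV$. Letting $\lambda\uparrow(V-c)/L$ proves (7).

If $\xi_i=0$, then $m_i\le a(s^*)$ by Lemma 5(1), so $e_i=0$. If $\xi_i>0$, then (4) gives the further bound $e_i\le m_i\le\xi_im_i/s(m_i,\omega_i)$. Combining these bounds with (3),
$$\sum_i\mathbb E e_i\le k\int_0^1K(s)\,ds,\qquad
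K(s)=\begin{cases}\min\{L,\ a(s)/s\},&s\le s^*,\\ a(s)/s,&s>s^*.\end{cases}\tag{8}$$

**Step 4: integration.** For every $s\in(0,1]$,
$$K(s)\le L+\rho\,d(s)-\rho\,d(s)^+\,\mathbf 1[s\le s^*].\tag{9}$$
There are three cases.

- If $s>s^*$, then $d(s)\ge0$ and $1/s\le\rho$, so $K(s)=L+d(s)/s\le L+\rho d(s)$.
- If $s\le s^*$ and $d(s)\ge0$, the right side equals $L$.
- If $d(s)<0$, then $s<1/\rho$ by the choice of $L$, so $K(s)\le L+d(s)/s\le L+\rho d(s)$.

If $L=0$, then (6), (8) and (9) give $\mathrm{OPT}\le\rho W$ directly. If $L>0$, we also use (5) and the identity $\rho-2=1/\rho$:
$$\frac{\mathrm{OPT}}k\le c+L+\rho\Big(\frac Wk-\frac L2\Big)-\frac{\rho c^2}{2L}
=\frac{\rho W}k-\frac{(L-\rho c)^2}{2\rho L}\le\frac{\rho W}{k}.\qquad∎$$

## 4. The lower bound in Theorem 1

Take $k=1$, $u_i\equiv1$ and $c=\sqrt2-1$. Fix $\eta\in(0,c/2)$. Put $p=n/(n-1)$, with $n$ large enough that
$$c^p(1-\eta)\ge c-\eta.\tag{10}$$
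This is possible because $c(1-\eta)>c-\eta$. Values lie in $[0,H]$ for a large $H>1$. There are $n+2$ agents.

- Each of $n$ **long shots** has value in $\{0,H\}$ with mean $\mu=(1-c^p)/n$. Her posterior mean has distribution function $G(t)=\max(t,c)^{1/(n-1)}$ on $[0,1]$. This law has mean $\mu$, so it is feasible: draw $m\sim G$ and let $v=H$ with probability $m/H$.
- The **incumbent** has value in $\{\eta,H\}$ with mean $c$. She reveals nothing.
- The **reserve** has value uniform on $[c-\eta,c]$. She reveals her value.

We check that no agent can gain by deviating.

For a long shot, $x(t)=0$ for $t<c$, $x(c)\le c$, and $x(t)=\min(t,1)$ for $t>c$. Thus $x(t)\le t$, and no strategy earns more than $\mu$. The law $G$ is carried by $\{0\}\cup(c,1]$, so it earns exactly $\mu$.

For the incumbent,
$$x(t)=c^p\,\frac{(t-c+\eta)^+}{\eta}\quad(t\le c),\qquad x(t)=\min(t,1)^p\quad(t\ge c).$$
Let $\ell(t)=c^p(t-\eta)/(c-\eta)$. Then $x(\eta)=\ell(\eta)$ and $x(c)=\ell(c)$, and $x(1)\le\ell(1)$ by (10). The function $x$ is convex on $[\eta,c]$, convex on $[c,1]$, and constant afterwards. Hence $x\le\ell$ on $[\eta,H]$. Every strategy therefore earns at most $\ell(c)=x(c)$, which is what revealing nothing earns.

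The reserve's posterior mean is almost surely below $c$ under every strategy, so she never wins.

The profile is thus an equilibrium, and its welfare is $W=1-\int_c^1t^p\,dt$.

Let $\pi$ be the probability that some value equals $H$. Then $\mathrm{OPT}\ge\pi H+(1-\pi)(c-\eta)$. As $H\to\infty$, we have $\pi\to0$ and $\pi H\to n\mu+c-\eta$. Letting $H\to\infty$, then $n\to\infty$, then $\eta\to0$, the price of anarchy is at least
$$\frac{1+c}{(1+c^2)/2}=1+\sqrt2.\qquad∎$$

## 5. Existence: proof of Theorem 2

We take a limit of smoothed games while keeping track of the tie-breaking, as in Simon and Zame [10]. In the language of [2], we then show that the base polytope of possible tie-breaking outcomes is almost surely a single point.

**Smoothing.** Agent $i$'s strategy set $\mathcal S_i$ consists of the laws on $[0,1]^2$ that have the given first marginal and satisfy $\mathbb E[(v-m)\psi(m)]=0$ for all continuous $\psi$. It is nonempty, convex and weakly compact.

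For $\varepsilon>0$, let the principal run the greedy algorithm on the weights $m_i+\varepsilon\omega_i$. Selection probabilities are now continuous in $m$. So each payoff is jointly continuous in the strategies and affine in the agent's own strategy. The Fan–Glicksberg theorem [7] gives a pure equilibrium in any such game on nonempty compact convex subsets of locally convex Hausdorff spaces.

**The limit.** Choose $\varepsilon\to0$ along a sequence on which the equilibrium law of $(v,m,B)$ converges weakly. In the limit, the pairs $(v_i,m_i)$ are independent with laws $\sigma_i\in\mathcal S_i$, and $B$ is almost surely a maximum-weight basis for $m$. The equilibrium payoffs converge to
$$U_i=\mathbb E[u_i(v_i)\mathbf 1(i\in B)].$$

Using the limit law of $\tau_i$, define
$$x_i^-(t)=\Pr(\tau_i<t),\qquad x_i^+(t)=\Pr(\tau_i\le t),\qquad U_i^\pm(\sigma)=\mathbb E_\sigma[u_i(v)x_i^\pm(m)].$$
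In the smoothed game, a deviating agent wins whenever her posterior mean exceeds $\tau_i+\varepsilon$. Also, $\tau_i$ is a continuous function of the other posterior means. Apply the portmanteau theorem to the lower semicontinuous function $u_i(v)\mathbf 1[m>\tau_i+\delta]$, and let $\delta\downarrow0$. This gives
$$U_i\ge U_i^-(\sigma)\qquad\text{for all }\sigma\in\mathcal S_i.\tag{11}$$

**Winning ties is almost free.** The functions $x_i^-$ and $x_i^+$ differ at only countably many points $t$. Fix $\sigma\in\mathcal S_i$ and $\delta\in(0,1)$. At each such $t$ with $\Pr_\sigma(m=t)>0$, the conditional law of $v$ is atomless, because the prior is. Refine $\sigma$ by revealing whether $v$ lies in the bottom $\delta$-fraction of that law.

The remaining part has mean $t'>t$, and $x_i^-(t')\ge x_i^+(t)$. So the refined strategy $\sigma'$ satisfies $U_i^-(\sigma')\ge U_i^+(\sigma)-\delta u_i(1)$. Letting $\delta\downarrow 0$ and using (11),
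$$U_i\ge U_i^+(\sigma)\qquad\text{for all }\sigma\in\mathcal S_i.\tag{12}$$

**Conclusion.** Taking $\sigma=\sigma_i$ in (12) gives
$$\mathbb E[u_i(v_i)\mathbf 1(i\in B)]\ge\mathbb E[u_i(v_i)\mathbf 1(m_i\ge\tau_i)].$$
But $i\in B$ implies $m_i\ge\tau_i$, and $u_i(v_i)>0$ almost surely. Hence $B=\{i:m_i\ge\tau_i\}$ almost surely. This set is the union of all maximum-weight bases, so the maximum-weight basis is almost surely unique.

The profile $(\sigma_i)$ therefore pays agent $i$ exactly $U_i$ in the original game. A deviation $\sigma$ pays her at most $U_i^+(\sigma)\le U_i$. ∎

## 6. Matroids: proof of Theorem 3

In a general matroid, different agents face different competition. We replace the curve $a(\lambda)$ by a curve of price vectors built from the level polymatroids. For $\lambda\in[0,1]$, define
$$\Lambda(\lambda)=\max_{c\in[0,2]^N}\big(\lambda f(c)-\Gamma(c)\big).$$
Let $c^\lambda$ be the lexicographically largest maximizer, which is a Borel function of $\lambda$. Put $A(\lambda)=f(c^\lambda)$.

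**Lemma 6.** For any independent $m_i\in[0,2]$:

1. $\Lambda(\lambda)=\int_0^\lambda A$ and $\Lambda(1)=W$.
2. $\Pr(\theta_i\le c_i^\lambda)\ge\lambda$. In particular, $c_i^\lambda$ is a $\lambda$-price for $i$.
3. $\mathbb E\sum_{i\in B}(c_i^\lambda-m_i)^+\le\lambda A(\lambda)-\Lambda(\lambda)$.
4. $\mathbb E\sum_{i\in B}m_i\mathbf 1[\xi_i<\lambda]\le\Lambda(\lambda)$.

*Proof.* Write $c=c^\lambda$.

*Part 1.* The function $\Lambda$ is convex and Lipschitz, with subgradient $A(\lambda)$. We have $\Lambda(0)=0$ because $\Gamma\ge0=\Gamma(0)$. We have $\Lambda(1)=W$ because $f(w)\le\mathbb E f(w\vee m)$ for all $w$, with equality at $w\equiv2$.

*Part 2.* Suppose the claim fails. Then $c_i<2$, and by right-continuity $g_t(\{i\})<\lambda$ on some interval $[c_i,c_i+\delta]\subseteq[0,2]$. Raise $c_i$ by $\delta$ and evaluate the objective level by level, using Lemma 4(3).

At a level $t\in[c_i,c_i+\delta)$ where $\{j:c_j>t\}$ already spans $i$, nothing changes. At every other level in that interval, the rank rises by $1$, while by submodularity $g_t$ rises by at most $g_t(\{i\})<\lambda$. So the objective does not decrease, contradicting the choice of $c$.

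*Part 3.* Since $f(c\vee m)\ge\sum_{i\in B}\max(c_i,m_i)$, the left side is at most $\Gamma(c)=\lambda A(\lambda)-\Lambda(\lambda)$.

*Part 4.* First suppose the $m_i$ are atomless. For $\delta\in(0,1)$, let $c'=(1-\delta)c$. Let $B'$ be a maximum-weight basis for $c'\vee m$, and let $T=\{i\in B':m_i\le c_i'\}$. Evaluating $c\vee m$ on $B'$, and then using the optimality of $c$, gives
$$\delta\,\mathbb E\sum_{i\in T}c_i\le\Gamma(c)-\Gamma(c')\le\delta\lambda f(c).$$
An element $i\in B'\setminus T$ has weight $m_i$ and is not spanned by the heavier elements. These include every $j$ with $m_j>m_i$, so $i\in B$ almost surely. Therefore
$$W+\Gamma(c')=\mathbb Ef(c'\vee m)\le\lambda f(c)+\mathbb E\sum_{i\in B}m_i\mathbf 1[m_i>c_i'].$$
Letting $\delta\downarrow0$ gives $\mathbb E\sum_{i\in B}m_i\mathbf 1[m_i\le c_i]\le\Lambda(\lambda)$. By part 2 and (1), $\xi_i<\lambda$ implies $m_i\le c_i$. This proves part 4 in the atomless case.

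In general, apply this case to $m^\varepsilon=m+\varepsilon(\omega-m)\in[0,2]^N$. The coordinates of $m^\varepsilon$ are independent and atomless. For each realization, their order agrees with the order of the keys once $\varepsilon$ is small. So $\xi_i^\varepsilon\to\xi_i$ almost surely, and also $\Lambda^\varepsilon\to\Lambda$. Now apply Fatou's lemma to $\sum_i\mathbb E[m_i^\varepsilon\xi_i^\varepsilon\mathbf 1(\xi_i^\varepsilon<\lambda)]$. ∎

For the rest of this section, fix an equilibrium and let $B^*$ be a maximum-weight basis for $v$.

### Constant utilities

Let $y_i=\Pr(i\in B)$ and $q_i=\Pr(i\in B^*)$. Let $V_i$ be the mean of the top $q_i$-fraction of agent $i$'s prior, with $V_i=0$ if $q_i=0$. Then $\mathrm{OPT}\le\sum_iq_iV_i$.

Let $z_i$ be the quantile function of $\theta_i$. Put $\alpha=1/\rho$, so that $1-\alpha^2=2\alpha$. We will show that
$$\alpha q_iV_i\le q_i\int_0^\alpha z_i+y_i\int_\alpha^1z_i.\tag{13}$$
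This suffices. By Lemma 6(2), $z_i(\lambda)\le c_i^\lambda$. The vectors $q$ and $y$ are averages of bases, so $q\cdot c^\lambda$ and $y\cdot c^\lambda$ are both at most $A(\lambda)$. Summing (13) over $i$ then gives $\alpha\,\mathrm{OPT}\le\int_0^1A=W$.

Drop the index and assume $qV>0$. Let $\mu\ge qV$ be the prior mean. Revealing nothing cannot be profitable, so $x(\mu)\le y$. For $\mu<t<V$, the agent can pool mass at least $qV/t$ at mean $t$, so $x(t)\le yt/(qV)$. Consequently,
$$\Pr(\tau\le t)\le y\max\{1,\ t/(qV)\}\qquad(0\le t<V).\tag{14}$$

*Case $y\ge q$.* Put $L=qV/y\le V$, and let $w$ be the quantile function of $\tau$. By (14), $w(\lambda)\ge\lambda L$ for $\lambda>y$. Also $\mu\ge\lambda L$ for $\lambda\le y$. Write $\tau=w(U)$ with $U$ uniform and independent of $m$. By Jensen's inequality,
$$\int_\alpha^1z\ge\mathbb E[\theta\,\mathbf 1(U>\alpha)]\ge\int_\alpha^1\max\{w(\lambda),\mu\}\,d\lambda\ge L\,\frac{1-\alpha^2}2=\alpha L.$$
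Multiplying by $y$ gives (13).

*Case $y<q$.* Put
$$D=\mathbb E(V-\theta)^+=\int_0^V\Pr(\tau\le t)\Pr(m\le t)\,dt,\qquad X=\mathbb E(m-V)^+.$$
Write $z=V-(V-z)^++(z-V)^+$. This shows that the right side of (13) is at least
$$\alpha qV+(1-\alpha)yV-qD+yX.$$
It remains to prove $qD\le y\big((1-\alpha)V+X\big)$.

- If $q\le\alpha$, integrating (14) gives $qD\le yV(1+q^2)/2\le yV(1-\alpha)$.
- If $q>\alpha$, use $\Pr(\tau\le t)\le y/q$ from (14). Then
$$qD\le y\,\mathbb E(V-m)^+=y(V-\mu+X)\le y\big((1-\alpha)V+X\big).$$

This proves part 1 of Theorem 3. Tightness follows from Section 4. ∎

### Arbitrary utilities

Let $\phi=(1+\sqrt5)/2$, and define
$$\gamma(\lambda)=\lambda^{\phi-2},\qquad \beta(\lambda)=\phi^2(1-\lambda^{\phi-1}),\qquad b(s)=1-\phi^2s+\phi s^\phi.$$
Using $\phi^2=\phi+1$, direct integration gives
$$\beta(s)=\phi\int_s^1\gamma,\qquad b(s)=\int_s^1\beta=\phi\int_s^1\gamma(\lambda)(\lambda-s)\,d\lambda,\qquad s\Big(1+\int_s^1\gamma\Big)=1-b(s).$$

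Now let $q_i=\Pr(i\in B^*\mid m_i)$, $V_i=h_i(q_i)$ and $R_i=q_iV_i$, with $R_i=0$ when $q_i=0$. Then $\mathrm{OPT}\le\sum_i\mathbb ER_i$. Dropping the index, we claim that almost surely
$$R\le q\int_0^1\beta(\lambda)c^\lambda\,d\lambda+\xi m\Big(1+\int_\xi^1\gamma\Big)+\xi\phi\int_0^1\gamma(\lambda)(c^\lambda-m)^+\,d\lambda.\tag{15}$$

Assume $R>0$. For $\lambda>\xi$, Lemma 5(1) gives $c^\lambda\ge m$. Lemma 5(2) then gives either $c^\lambda\ge V$ or $\lambda R\le\xi c^\lambda$.

If $\xi=0$, then $c^\lambda\ge V$ for all $\lambda>0$, and the first term of (15) is at least $Rb(0)=R$.

If $\xi>0$, put $L=R/\xi$ and $s=m/L$. Since $R\le m$, we have $s\ge\xi$. If $s\ge1$, the second term is at least $R$. Otherwise put $\sigma=\min(V/L,1)\ge s$. Then $c^\lambda\ge L\min(\lambda,\sigma)$ for $\lambda>s$. So the three terms of (15) are at least
$$R\,b(\sigma),\qquad R\,(1-b(s)),\qquad R\,(b(s)-b(\sigma)),$$
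respectively. Their sum is $R$, which proves (15).

Take expectations in (15) and sum over agents. For the first term, use $\mathbb E\sum_{i\in B^*}c_i^\lambda\le A(\lambda)$. For the second and third, use parts 4 and 3 of Lemma 6. With Lemma 6(1) and Fubini's theorem,
$$\begin{aligned}
\mathrm{OPT}&\le\int_0^1\beta A+W+\int_0^1\gamma\Lambda+\phi\int_0^1\gamma\,(\lambda A-\Lambda)\\
&=\int_0^1A(\lambda)\Big(1+\int_\lambda^1\gamma+\phi\lambda\gamma(\lambda)\Big)d\lambda=\phi^2W.
\end{aligned}$$
Since $\phi^2=(3+\sqrt5)/2$, this proves part 2 of Theorem 3. ∎

## 7. Polymatroids and remaining questions

The results of [2] hold for all polymatroids, but the price of anarchy does not stay bounded there.

**Proposition 7.** Suppose the principal allocates over a polymatroid and each agent maximizes her expected allocation. Then the price of anarchy is $\Omega(\sqrt N)$.

*Proof.* Fix an integer $F\ge1$ and let $n=F^2$. For each $i\le n$, agents $i$ and $i'$ compete for one private unit. Agents $0,1,\dots,n$ also compete for a shared lot of $F$ units. The rank function is
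$$S\mapsto|\{i:S\cap\{i,i'\}\ne\emptyset\}|+F\cdot\mathbf 1[S\cap\{0,\dots,n\}\ne\emptyset].$$
Agent $0$ has value $F+1$ with certainty. Each agent $i'$ has value uniform on $[0,1]$ and reveals it. Each agent $i\in\{1,\dots,n\}$ has value in $\{0,H\}$ with mean $1$ and reveals nothing.

At posterior mean $t$, agent $i$ receives at most $\min(t,1)+F\,\mathbf 1[t\ge F+1]\le t$ in expectation. So no strategy earns her more than $1$, which revealing nothing achieves. Agent $i'$ cannot win under any strategy, and agent $0$ has no choice to make. The profile is therefore an equilibrium.

Its welfare is $n+F(F+1)\le3F^2$. On the other hand, $\mathrm{OPT}\ge F\,\mathbb E\max_{1\le i\le n}v_i$, which tends to $F^3$ as $H\to\infty$. Since $N=2F^2+1$, the claim follows. ∎

Two finer constants remain undetermined. One is the price of anarchy for each fixed $k\ge2$. The other is the price of anarchy for general matroids with nonconstant utilities, which Theorem 3 places between $1+\sqrt2\approx2.414$ and $(3+\sqrt5)/2\approx2.618$.

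## References

1. P. H. Au and K. Kawai. Competitive information disclosure by multiple senders. *Games and Economic Behavior* 119 (2020), 56–78.
2. Y. Bai, K. Munagala, Y. Shen and D. Zhu. Fair multi-agent persuasion with submodular constraints. arXiv:2511.08538.
3. S. Banerjee, K. Munagala, Y. Shen and K. Wang. The price of competitive information disclosure. arXiv:2504.10459.
4. S. Banerjee, K. Munagala, Y. Shen and K. Wang. Majorized Bayesian persuasion and fair selection. SODA 2025.
5. Z. Du, H. Fu, Y. Qin and Z. Wang. Algorithmic information design for searchers with uncertain alternatives. arXiv:2606.03527.
6. Z. Du, W. Tang, Z. Wang and S. Zhang. Competitive information design with asymmetric senders. EC 2024.
7. I. L. Glicksberg. A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points. *Proc. AMS* 3 (1952), 170–174.
8. J. Hartline, D. Hoy and S. Taggart. Price of anarchy for auction revenue. EC 2014.
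9. R. Kleinberg and S. M. Weinberg. Matroid prophet inequalities. STOC 2012.
10. L. K. Simon and W. R. Zame. Discontinuous games and endogenous sharing rules. *Econometrica* 58 (1990), 861–872.
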